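\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\V}{\mathcal V}
\newcommand{\pa}{\partial}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}

\title{\bf SMOOTH D-BRANES IN ARBITRARY $H$ FLUX\\ AND THE DEPTH OF THEIR NESTING}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Yin's conjecture that in the classical sigma model every
submanifold can be wrapped by a D-brane, whatever the $H$ flux, and we do so
with a smooth gluing matrix. The flux is absorbed by branes embedded in the
brane. Their least possible depth of nesting is exactly the
Lusternik--Schnirelmann category of the class of $H$. At depth one we also
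determine which submanifolds can be the embedded brane.
\end{abstract}

\section{Introduction and conclusion}

A D-brane wrapping a submanifold $S$ is usually required to carry a 2-form
$F$ with $dF=H$, which forces $H$ to be exact on $S$. Yin \cite{Yin} observed
that the principle of least action asks for less. The endpoint of the string
may be restricted to a distribution $\W\subset TS$, called a mannequin, that
equals $TS$ only on a dense set. Then $F$ need only be defined on $\W$. Where
the rank of $\W$ drops, the gluing matrix $R$ acquires eigenvalues $-1$ and a
smaller brane is embedded in $S$. Yin gave one solution with $H$ not exact,
on $S^3$, and conjectured that a solution exists for every $S$ and $H$. In
that solution $R$ is discontinuous, so it was not clear whether even $S^3$
admits a smooth one.

In this paper we prove the conjecture and find the exact statement that takes
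the place of the condition $[H]=0$. Say that a D-brane has \emph{depth} $k$
if its smallest embedded brane has codimension $2k$ in $S$. Let $\cat(H)$ be
the least $k$ such that $S$ is covered by $k+1$ open sets on each of which
$H$ is exact. We obtain three results.

\begin{itemize}
\item[(A)] Every $S$, compact or not and orientable or not, is wrapped in
every flux $H$ by a D-brane with smooth $R$. Its embedded branes are
transverse submanifolds of codimension two and their intersections.

\item[(B)] The least depth of a D-brane wrapping $S$ is exactly $\cat(H)$.
This number is at most $\frac13\dim S$, and at most the dimension over $\QQ$
of the span of the periods of $H$. Both bounds are attained. In particular
one smooth embedded brane suffices for any quantized flux.

\item[(C)] A closed submanifold $Z\subset S$ of codimension two is the only
embedded brane of some D-brane with smooth $R$ if and only if its normal
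bundle is orientable, the real Euler class of that bundle vanishes, and $H$
is exact on $S\setminus Z$.
\end{itemize}
The old condition is the case of depth zero in (B). Result (C) shows that
smoothness constrains the position of an embedded brane even when $H=0$.

As in \cite{Yin}, the analysis is classical, and we do not address quantum
conformal invariance or the integral anomaly condition of \cite{FW}. The
minimum in (B) is taken over backgrounds whose loci of constant rank are
themselves branes, which is the criterion for embedded branes used in
\cite{Yin}. We do not claim the lower bound for backgrounds with wilder loci.

Several ingredients are known. A smooth $R$ obeying the flux equation is a
Dirac structure \cite{Courant} twisted by $H$ \cite{SW}. The use of such
structures for D-branes appears in \cite{Severa,Zabzine,ASW}. The best known
twisted example consists of the conjugacy classes of a compact group
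\cite{AS}, none of which fills the group. Blohmann \cite{Blohmann} studied
singular 2-forms whose graphs extend smoothly. He showed that a pole in
codimension two can have this property and that the magnetic monopole in
$\RR^3$ does not. Thus the monopole sources that cancel $H$ in \cite{MMS} do
not give a smooth $R$.

The work closest to ours is that of Cavalcanti and Gualtieri \cite{CG} on
stable generalized complex structures, extended to normal crossings in
\cite{CKW}; see also \cite{Klaasse}. There a 2-form has a pole in codimension
two, and the class of $H$ is the Gysin image of a residue. We borrow this
mechanism. Those forms are nondegenerate and exist only on special manifolds
of even dimension. To our knowledge neither general existence nor the
characterizations (B) and (C) have been obtained before.

Section two sets up the boundary conditions. Section three proves (A), (B)
and (C). Section four gives examples, beginning with a smooth solution on
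$S^3$.

\section{Variation}

\subsection{The boundary problem}

Let $S$ be an $n$ dimensional submanifold of the target space, without
boundary. We write $G$ and $H$ for the pull-backs to $S$ of the metric and
the flux, so $H$ is an arbitrary closed 3-form on $S$. Whenever $R$ is
mentioned we take $G$ to be positive definite. The data $\W$ and $F$ that we
construct do not depend on $G$.

We recall the solutions found in \cite{Yin}. A \emph{mannequin} is a family
of subspaces $\W(x)\subset T_xS$ equal to $T_xS$ on a dense set. It is
\emph{involutive} if the vector fields with values in it are closed under the
Lie bracket. A $\W$ $p$-form assigns an element of $\wedge^p\W(x)^*$ to each
$x$, and $d$ is defined by the usual formula in terms of vector fields. The
boundary term of the action is $\int A(\dot X)$, with $A$ a locally defined
$\W$ 1-form. If $H=dB$ locally, the gauge invariant field $F=dA+B$ obeys
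\begin{equation}\label{flux}
 dF=H \qquad\text{as $\W$ 3-forms.}
\end{equation}
The action is stationary under variations $\delta X\in\W$ when, on the
boundary,
\begin{equation}\label{bc}
 X\in S,\qquad \dot X\in\W,\qquad
 G(Y,X')+F(Y,\dot X)=0\quad\text{for all }Y\in\W .
\end{equation}
Only the part of $X'$ tangent to $S$ enters, and we denote it by $X'$ from
now on. The conjecture of \cite{Yin} is that (\ref{flux}) can be solved on
some involutive mannequin for every $S$ and $H$.

The mannequins of \cite{Yin} are presented by generating vector fields, and
the regularity of $\W$ forms is left open. Our forms will be smooth when
evaluated on generators. A stricter reading is dealt with at the end of
\S\ref{general}.

\subsection{Smooth boundary conditions}\label{smooth}

Condition (\ref{bc}) says that $\dot X-GX'$ lies in
\begin{equation}
 L(x)=\{\,V+\xi\in T_xS\oplus T_x^*S \;:\; V\in\W(x),\ \
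 \xi|_{\W(x)}=F(\,\cdot\,,V)\,\}.
\end{equation}
This space has dimension $n$ and is isotropic, meaning that $\xi(V)=0$ on it.
Hence the two vectors $\frac12(V\mp G^{-1}\xi)$ have the same squared length
$\frac14(|V|^2+|\xi|^2)$. Calling them $v$ and $Rv$ defines an orthogonal map
$R$ of $T_xS$, and
\begin{equation}\label{LR}
 L=\{V_v+\xi_v\},\qquad V_v=(1+R)v,\qquad \xi_v=G(R-1)v .
\end{equation}
Conversely, any orthogonal $R$ gives an isotropic $L$ by (\ref{LR}), and a
pair $(\W,F)$ by
\begin{equation}\label{WF}
 \W=\operatorname{Im}(1+R),\qquad F(Y,V_v)=\xi_v(Y)\quad (Y\in\W).
\end{equation}
This is Courant's correspondence \cite{Courant}. It turns (\ref{bc}) into
$\dot X-X'=R(\dot X+X')$, and $R=(G-F)^{-1}(G+F)$ wherever $\W=TS$. The field
$R$ is smooth exactly when $L$ is a smooth subbundle.

Suppose that $R$ is smooth and that $1+R$ is invertible on a dense set. Then
$\det R=1$ on that set, hence everywhere, so the eigenvalue $-1$ always has
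even multiplicity. Put
\begin{equation}
 N_k=\{x\in S:\ \dim\ker(1+R(x))=2k\}.
\end{equation}
We call $R$ a \emph{nested background} if $dF=H$ on the dense open set $N_0$
and each nonempty $N_k$ is an embedded submanifold with
$TN_k=\W|_{N_k}$. Its \emph{depth} is the largest $k$ for which $N_k$ is
nonempty.

A nested background is a solution in the sense of \cite{Yin}. The vector
fields with values in $\W$ are those tangent to every $N_k$, so $\W$ is
involutive. For the same reason, (\ref{flux}) means that
\begin{equation}\label{strata}
 dF_k=H|_{N_k}\qquad\text{for every }k,
\end{equation}
where $F_k$ is the 2-form on $N_k$ given by (\ref{WF}). This form is smooth
because $1+R$ has constant rank on $N_k$. To check (\ref{strata}), take
vector fields $v_1,v_2,v_3$ on $S$, with corresponding $V_i$ and $\xi_i$. On
$N_0$ the equation $dF=H$ reads
\begin{equation}
 H(V_1,V_2,V_3)=\sum_{\rm cyclic}
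 \Bigl\{V_1\bigl(\xi_3(V_2)\bigr)-\xi_3\bigl([V_1,V_2]\bigr)\Bigr\}.
\end{equation}
Both sides are smooth on $S$, so the identity holds everywhere. Along $N_k$
the fields $V_v$ span $TN_k$, and there the identity is (\ref{strata}).

\section{Analysis}

\subsection{Branes that absorb flux}\label{model}

Let $Z\subset S$ be a submanifold of codimension two that is closed as a
subset. Suppose that its normal bundle is oriented and has vanishing real
Euler class, so that it admits a flat unitary connection. Identify a
neighborhood of $Z$ with the normal bundle in such a way that the unit disc
bundle, which we call the tube of $Z$, is closed in $S$. A flat local frame
gives a fiber coordinate $w=re^{i\theta}$. The local forms $d\theta$ fit
together into a closed 1-form $\Theta$ on this neighborhood minus $Z$.

Let $\chi(r)$ be smooth, equal to $1$ for $r\le\frac12$ and to $0$ for
$r\geq1$. Then $\tau=d\chi\wedge\Theta$ is a smooth closed form on $S$, a
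nonzero multiple of the Thom form. The Thom isomorphism
$H^1(Z)\cong H^3(S,S\setminus Z)$ and the exact sequence of the pair give
\begin{equation}\label{thom}
 h\in H^3(S;\RR),\quad h|_{S\setminus Z}=0
 \qquad\Longrightarrow\qquad h=[\tau\wedge\alpha]
\end{equation}
for some closed 1-form $\alpha$ on $Z$, pulled back to the tube. On
$S\setminus Z$ define
\begin{equation}\label{FZ}
 F_{Z,\alpha}=-\tfrac12\,d(\chi r^{-2})\wedge\Theta+\chi\,\Theta\wedge\alpha,
 \qquad\text{so that}\qquad dF_{Z,\alpha}=\tau\wedge\alpha .
\end{equation}
The second term carries the flux. The first is closed, and its purpose is to
make $R$ smooth.

Now let $Z_1,Z_2,\ldots$ be submanifolds of this kind. Assume that their
tubes form a locally finite family, that every finite subfamily of the $Z_j$
meets transversely, and that
\begin{equation}\label{decomp}
 H=d\beta+\sum_j\tau_j\wedge\alpha_j
\end{equation}
with $\beta$ smooth on $S$. Then
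\begin{equation}\label{Ftotal}
 F=\beta+\sum_jF_{Z_j,\alpha_j}
\end{equation}
satisfies $dF=H$ away from the $Z_j$. We show that it extends to a nested
background.

Consider a point lying on exactly $m$ of the submanifolds, say
$Z_1,\ldots,Z_m$. Near it the remaining terms of (\ref{Ftotal}) add up to a
smooth form $\beta'$. For $j\le m$ write $\alpha_j=da_j$ locally, and set
\begin{equation}
 \tilde w_j=x_j+iy_j=\frac{w_j}{\sqrt{1+2a_jr_j^2}},\qquad
 \tilde r_j=|\tilde w_j| .
\end{equation}
Then $\tilde r_j^{-2}=r_j^{-2}+2a_j$ and $\arg\tilde w_j=\theta_j$. Therefore
\[
 F_{Z_j,\alpha_j}=-\tfrac12\,d(r_j^{-2}+2a_j)\wedge d\theta_j
 =\tilde r_j^{-4}\,dx_j\wedge dy_j .
\]
At our point $d\tilde w_j=dw_j$. By transversality the functions $x_j,y_j$
can be completed by functions $z_a$ to a coordinate system, in which
\begin{equation}\label{normal}
 F=\beta'+\sum_{j=1}^m\frac{dx_j\wedge dy_j}{\tilde r_j^{\,4}} .
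\end{equation}
The subbundle $L$ belonging to $F-\beta'$ has the frame
\begin{equation}\label{frame}
 \tilde r_j^{\,4}\pa_{x_j}-dy_j,\qquad
 \tilde r_j^{\,4}\pa_{y_j}+dx_j,\qquad \pa_{z_a},
\end{equation}
which stays smooth and linearly independent across the $Z_j$. Restoring
$\beta'$ applies the smooth invertible map
$V+\xi\mapsto V+\xi+\beta'(\,\cdot\,,V)$. So $L$ extends to a smooth
subbundle, isotropic by continuity, and $R$ is smooth. The mannequin is
generated by the vector parts of (\ref{frame}). Hence $N_k$ is the set of
points lying on exactly $k$ of the $Z_j$, and $\W=TN_k$ along it.

The boundary action is also well defined. We have $d\beta'=H$ by continuity,
so locally $\beta'=B+dA_0$ with $A_0$ smooth. Take
\begin{equation}
 A=A_0-\frac12\sum_{j=1}^m\frac{x_j\,dy_j-y_j\,dx_j}{\tilde r_j^{\,4}},
\end{equation}
dropping the $j$-th term on $Z_j$. That term takes the values $y_j/2$ and
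$-x_j/2$ on the generators $\tilde r_j^{\,4}\pa_{x_j}$ and
$\tilde r_j^{\,4}\pa_{y_j}$. So $A$ is a $\W$ 1-form that is smooth on the
generators, and $F=dA+B$ on every $N_k$.\footnote{This is the reason for the
power $r^{-2}$ in (\ref{FZ}). A logarithm would also give a smooth $R$, but
the corresponding $A$ would not be smooth on the generators.}

Thus \emph{a decomposition (\ref{decomp}) yields a nested background whose
depth is the largest number of the $Z_j$ passing through one point.} What
remains is to find the most economical decomposition.

\subsection{How deep the nesting must be}\label{lower}

The number $\cat(H)$ is the Lusternik--Schnirelmann category of the map that
classifies $[H]$; see \cite{CLOT} for this notion. It is always finite, by
the standard dimension argument. Triangulate $S$ and pass to the barycentric
subdivision. Let $U_i$ be the union of the open stars of the barycenters of
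the simplices of dimensions $3i$, $3i+1$ and $3i+2$. This set deformation
retracts onto the subcomplex spanned by those barycenters, which has
dimension at most two. So $H$ is exact on $U_i$, and
\begin{equation}\label{dimbound}
 \cat(H)\le\lfloor n/3\rfloor .
\end{equation}

Take any nested background. By (\ref{strata}), $H$ is exact on $N_k$. It is
therefore exact on an open tubular neighborhood of $N_k$, and these
neighborhoods cover $S$. It follows that
\begin{equation}\label{lowerbound}
 \cat(H)+1\ \le\ \#\{k:N_k\neq\emptyset\}\ \le\ \text{depth}+1 .
\end{equation}
Only (\ref{strata}) was used. The bound therefore also holds when $R$ is not
smooth across the $N_k$, provided $F$ is smooth along each of them.

To estimate $\cat(H)$ from below, let $P\subset\RR$ be the span over $\QQ$ of
the periods of $H$. Its dimension $b$ is finite or countable. Choose a basis
$c_1,c_2,\ldots$ of $P$ and expand
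\begin{equation}\label{components}
 [H]=\sum_jc_jh_j,\qquad h_j\in H^3(S;\QQ),
\end{equation}
where the sum is finite on each cycle. Since the $c_j$ are independent over
$\QQ$, every $h_j$ vanishes on any open set where $H$ is exact. A product of
$m$ classes that vanish respectively on $m$ open sets covering $S$ is zero.
Hence
\begin{equation}\label{cup}
 h_{j_1}\cup\cdots\cup h_{j_m}\ne0\qquad\Longrightarrow\qquad\cat(H)\geq m .
\end{equation}

\subsection{General solutions}\label{general}

We now show that (\ref{lowerbound}) is attained. Put $k=\cat(H)$. If $k=0$,
any smooth primitive of $H$ will do, so let $k\geq1$. We shall absorb each
$h_j$ on its own submanifold $Z_j$, and arrange that at most $k$ of them meet
at any point.

\paragraph{The classifying map.}
Let $\mathcal T$ be the mapping telescope of self-maps of the circle of
degrees $2,3,4,\ldots$. It is a countable CW complex whose only reduced
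homology group is $H_1=\QQ$. Let $D\subset\CC$ be the closed unit disc. Form
$Q$ from $\mathcal T\times D$ by collapsing $\mathcal T\times\{u\}$ to a point
for each $|u|=1$. Let $\pi:Q\to D$ be the projection, and take
$*=\pi^{-1}(1)$ as base point.

The space $Q$ is the join $\mathcal T*S^1$, a double suspension of
$\mathcal T$. It is simply connected and its only reduced homology group is
$H_3=\QQ$, so it is the rationalization of $S^3$. By Serre's theorem that
$\pi_i(S^3)$ is finite for $i>3$, it is an Eilenberg--MacLane space
$K(\QQ,3)$ \cite{Serre,FHT}. Pushing radially away from $y$ in $D$ shows that
\begin{equation}\label{circle}
 Q\setminus\pi^{-1}(y)\ \simeq\ S^1\qquad\text{for }|y|<1 .
\end{equation}

Let $K=Q^b$ if $b$ is finite. Otherwise let $K$ be the union of
$Q\subset Q^2\subset\cdots$ with the CW topology. Then $K$ is a $K(P,3)$. The
periods of $H$ define a class in
$H^3(S;P)=\operatorname{Hom}(H_3(S),P)$. It is classified by a map
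$\varphi=(\varphi_j):S\to K$, whose component $\varphi_j$ classifies $h_j$.
Every compact subset of $K$ lies in a finite product. This fact will give us
local finiteness when $S$ is not compact.

\paragraph{Separating the components.}
Here we adapt the shifted grids of Kolmogorov and Ostrand \cite{Ostrand},
which were applied to category in \cite{Dranishnikov}. Cover $S$ by open sets
$U_0,\ldots,U_k$ on which $H$ is exact. On each $U_i$ the map $\varphi$ is
null-homotopic. Choose homotopies
\[
 \Phi_i=(\Phi_{ij}):U_i\times[0,1]\to K,\qquad
 \Phi_i(\,\cdot\,,0)=\varphi,\qquad \Phi_i(\,\cdot\,,1)=* .
\]
Let $\eta_0,\ldots,\eta_k$ be a partition of unity with
$\supp\eta_i\subset U_i$, and put $\ell=k(k+1)$. Choose pairwise disjoint open
arcs $J_j\subset\RR/\ZZ$ and points $\epsilon_j\in J_j$. Reading $\ell\eta_i$
modulo $1$, define open sets
\begin{align}
 O_j&=\{x:\ \ell\eta_i(x)\in J_j\ \text{ for some }1\le i\le k\},\nonumber\\
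 E_j&=\{x:\ \ell\eta_i(x)\neq\epsilon_j\ \text{ for all }1\le i\le k\}.
\end{align}
Each of the $k$ numbers $\ell\eta_i(x)$ lies in at most one arc. So
\emph{every point of $S$ lies in at most $k$ of the $O_j$.}

The set $E_j$ is a disjoint union of open pieces, namely the preimages under
$(\eta_1,\ldots,\eta_k)$ of open cubes of side $1/\ell$. On one piece, any two
values of any of $\eta_0,\ldots,\eta_k$ differ by less than
$k/\ell=1/(k+1)$. At a given point of the piece some $\eta_i$ is at least
$1/(k+1)$, and this $\eta_i$ is then positive on the whole piece. Assign one
such index $i$ to each piece.

Choose continuous functions $\gamma_j:\RR/\ZZ\to[0,1]$ equal to $1$ outside
$J_j$ and to $0$ near $\epsilon_j$. The function
$\sigma_j=\prod_{i=1}^k\gamma_j(\ell\eta_i)$ has support in $E_j$ and equals
$1$ outside $O_j$. Define $\psi_j:S\to Q$ by
\begin{equation}
 \psi_j(x)=\begin{cases}
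 \Phi_{ij}\bigl(x,\sigma_j(x)\bigr)&\text{on a piece of $E_j$ with index $i$},\\
 \varphi_j(x)&\text{outside }\supp\sigma_j .
 \end{cases}
\end{equation}
The two prescriptions hold on open sets that cover $S$, and they agree on the
overlap. So $\psi_j$ is continuous. Scaling $\sigma_j$ to zero shows that
$\psi_j$ is homotopic to $\varphi_j$. By construction the open set
$O_j'=\{\psi_j\neq *\}$ is contained in $O_j$.

The family $O_j'$ is locally finite. Indeed, let $C\subset S$ be compact. The
sets $(C\cap\supp\eta_i)\times[0,1]$ are compact. For all but finitely many
$j$, the map $\Phi_{ij}$ therefore equals $*$ on the $i$-th of these sets for
every $i$. For such $j$ we have $\psi_j=*$ on $C$.

\paragraph{The embedded branes.}
Let $u_j=\pi\circ\psi_j$. On the open set $\{|u_j|<1\}\subset O_j'$ we can
write $\psi_j=(q_j,u_j)$, with $q_j$ a continuous map to $\mathcal T$. By
smooth approximation and a cutoff, choose a continuous $u_j'$ with
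$|u_j'-u_j|<\frac18$ that is smooth on $\{|u_j|<\frac12\}$ and equals $u_j$
where $|u_j|\geq\frac34$. Replacing $(q_j,u_j)$ by $(q_j,u_j')$ gives a map
$\psi_j':S\to Q$. Linear interpolation in $D$ makes it homotopic to $\psi_j$,
so it still classifies $h_j$.

For $|y|<\frac14$ the level set $\{u_j'=y\}$ lies in the region
$\{|u_j|<\frac12\}$. We choose such values $y=\upsilon_j$ inductively and put
\begin{equation}
 Z_j=\{u_j'=\upsilon_j\}.
\end{equation}
By Sard's theorem we may take $\upsilon_j$ to be a regular value of $u_j'$ on
that region, and also on its intersection with each of the finitely many
intersections of $Z_1,\ldots,Z_{j-1}$. Then $Z_j$ is a closed submanifold of
codimension two, possibly empty, with trivial normal bundle. Every finite
subfamily of the $Z_j$ meets transversely. We take the tube of $Z_j$ inside
$O_j'$, so the tubes are locally finite.

The map $\psi_j'$ sends $S\setminus Z_j$ into
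$Q\setminus\pi^{-1}(\upsilon_j)$. By (\ref{circle}), $h_j$ vanishes on
$S\setminus Z_j$. By (\ref{thom}), $c_jh_j=[\tau_j\wedge\alpha_j]$ for some
closed $\alpha_j$. The locally finite sum $\sum_j\tau_j\wedge\alpha_j$ has the
same periods as $H$, by (\ref{components}). De Rham's theorem now gives
(\ref{decomp}).

The construction of \S\ref{model} yields a nested background. Its depth is at
most $k$ because $Z_j\subset O_j$, and at least $k$ by (\ref{lowerbound}).
Since there are only $b$ submanifolds, it also follows that $k\le b$.

We have proved (A) and (B), in the following form. \emph{Every closed 3-form
$H$ on every manifold $S$ admits a nested background with the local normal
form (\ref{normal}). The least depth of a nested background is}
\begin{equation}\label{main}
 \text{depth}_{\min}=\cat(H)\ \le\ \min\bigl(b,\lfloor n/3\rfloor\bigr).
\end{equation}
The sharpness of the last inequality is shown in \S\ref{products}.

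One could read the conjecture more strictly, and require $F(V,V')$ to be
smooth on $S$ for \emph{all} smooth vector fields $V,V'$ with values in $\W$.
The examples of \cite{Yin} do not meet this requirement, but the conjecture
holds under it too. Keep the form (\ref{Ftotal}) and let
\[
 C_0=\bigcup_j\bigl\{r_j=0,\tfrac12,\tfrac13,\tfrac14,\ldots\bigr\},
\]
a closed nowhere dense set. Take the mannequin that is zero on $C_0$ and $TS$
elsewhere. Its sections are the vector fields vanishing on $C_0$, so it is
involutive. Along every ray of a tube, the zeros of such a field accumulate
at $Z_j$. The field therefore vanishes to infinite order on $Z_j$ and cancels
the poles in (\ref{normal}). So $F(V,V')$ is smooth, and (\ref{flux}) holds.
This auxiliary mannequin does not come from a smooth $R$.

\subsection{Which branes can be embedded}\label{classify}

Let $Z\subset S$ be a closed submanifold of codimension two. We ask when
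there is a nested background with $N_1=Z$ and $N_0=S\setminus Z$. The three
conditions in (C) are sufficient, by (\ref{thom}) and \S\ref{model}. Suppose
conversely that such a background is given. Then $H=dF$ on $S\setminus Z$,
which is one of the conditions. To obtain the other two we construct a flat
connection on the normal bundle and restrict its holonomy. We may treat the
components of $Z$ one at a time.

\paragraph{A flat connection.}
The first step is the coupling description of a neighborhood of a leaf, due
to Vorobjev \cite{Vorobjev} in the Poisson case. We derive what we need. Let
$p:U\to Z$ be a tubular neighborhood and let $\V=\ker dp$. By
(\ref{strata}), $H$ has a smooth primitive on $U$. Subtracting it from $F$
preserves both $\W$ and the smoothness of $L$. So we may assume $dF=0$ on
$U\setminus Z$.

Consider the bundle map
\begin{equation}\label{coupling}
 L\longrightarrow p^*TZ\oplus\V^*,\qquad
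 V+\xi\longmapsto\bigl(dp(V),\ \xi|_\V\bigr).
\end{equation}
At a point of $Z$ we have $\W=TZ$, so an element of the kernel has $V=0$.
Isotropy then gives $\xi|_{TZ}=0$, and together with $\xi|_\V=0$ this gives
$\xi=0$. After shrinking $U$, the map (\ref{coupling}) is therefore an
isomorphism.

For $\zeta\in\V^*$, let $\Pi\zeta\in\V$ be the vector part of the preimage of
$(0,\zeta)$. This defines a smooth $\Pi$. Off $Z$ it is the inverse of
$\omega=F|_\V$, and on $Z$ it vanishes because $\V\cap TZ=0$. In local fiber
coordinates $\Pi=f\,\pa_x\wedge\pa_y$, with $f$ vanishing exactly on $Z$. A
punctured disc is connected, so $f$ has a fixed sign. Hence $\Pi$ orients the
normal bundle, and locally
\begin{equation}\label{quadratic}
 |f|\le\text{const}\cdot r^2,\qquad r^2=x^2+y^2 .
\end{equation}

For a vector field $u$ on $Z$, let $\hat u+\xi^u$ be the preimage of $(u,0)$.
The lifts $\hat u$ define a smooth nonlinear connection on $p:U\to Z$, and
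$\hat u=u$ along $Z$. Off $Z$ we have $F(Y,\hat u)=0$ for vertical $Y$. The
function $F(\hat u,\hat v)=\xi^v(\hat u)$ extends smoothly across $Z$.
Evaluating $dF=0$ on $(\hat u,Y,Y')$ and on $(\hat u,\hat v,Y)$, with $Y$ and
$Y'$ vertical, gives
\begin{equation}\label{structure}
 {\mathcal L}_{\hat u}\,\omega=0,\qquad
 \omega\bigl([\hat u,\hat v]-\widehat{[u,v]},\,Y\bigr)
 =Y\bigl(F(\hat u,\hat v)\bigr).
\end{equation}
The first equation says that parallel transport preserves $\Pi$. The second
says that the curvature $[\hat u,\hat v]-\widehat{[u,v]}$ is $\Pi$ applied to
a smooth 1-form. By (\ref{quadratic}) the curvature vanishes to second order
on $Z$. So the linearized connection $\nabla_uY=[\hat u,Y]|_Z$ on the normal
bundle $\V|_Z$ is flat.

Flatness alone is not enough, since a flat oriented plane bundle can have a
nonzero real Euler class.

\paragraph{The holonomy.}
Parallel transport around a loop in $Z$ gives a germ $g$ of a diffeomorphism
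of the fiber, fixing $0$. Its derivative $Dg(0)$ is the holonomy of $\nabla$.
Since $g$ preserves $\Pi$,
\begin{equation}\label{invariance}
 f\circ g=(\det Dg)\,f .
\end{equation}
We claim that $Dg(0)$ cannot have real eigenvalues $\lambda,\mu$ with
$|\lambda|<|\mu|$. Suppose it does. Reversing the loop if necessary, we may
assume $|\lambda|<1$. Choose $a$ with
\[
 |\lambda|<a<\min\bigl(1,\sqrt{|\lambda\mu|}\,\bigr),
\]
so that also $a<|\mu|$. The strong stable manifold theorem \cite{Shub} gives
an invariant curve through $0$ whose points $w$ obey
$|g^m(w)|\le\text{const}\cdot a^m$ for all $m\geq0$. Take $w\ne0$ on this
curve. By (\ref{quadratic}),
\[
 \limsup_{m\to\infty}|f(g^m(w))|^{1/m}\le a^2<|\lambda\mu| .
\]
On the other hand $f(w)\neq0$, and $\det Dg$ tends to $\lambda\mu$ along the
orbit. So (\ref{invariance}) gives $|f(g^m(w))|^{1/m}\to|\lambda\mu|$. This
contradiction proves the claim.

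Divide each holonomy matrix by the square root of its determinant. We obtain
a subgroup $\Gamma\subset SL(2,\RR)$ in which, by the claim, every element
has $|\tr|\le2$. There are two cases.

Suppose first that some $\gamma\in\Gamma$ has $|\tr\gamma|<2$. In a suitable
basis it is a rotation by an angle $t$ with $\sin t\ne0$. For any
$\kappa\in SL(2,\RR)$, direct multiplication gives
\begin{equation}
 \tr(\gamma\kappa\gamma^{-1}\kappa^{-1})
 =2+\sin^2t\,\bigl(\tr(\kappa\kappa^T)-2\bigr).
\end{equation}
This exceeds $2$ unless $\kappa\in SO(2)$, so $\Gamma\subset SO(2)$. The
normal bundle is then a flat complex line bundle, and its real Euler class
vanishes by Chern--Weil theory.

Otherwise either $\Gamma\subset\{\pm1\}$, or in a suitable basis $\Gamma$
contains
$\gamma=\pm\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ with
$t\neq0$. In the latter case
$|\tr(\gamma^m\kappa)|=|\tr\kappa+mt\kappa_{21}|$ is bounded in $m$ for each
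$\kappa\in\Gamma$, which forces $\kappa_{21}=0$. Either way the holonomy
preserves a line. An oriented plane bundle with a real line subbundle is the
complexification of that subbundle, so twice its Euler class is zero.

This proves (C). \emph{There is a nested background with $N_1=Z$ and
$N_0=S\setminus Z$ if and only if the normal bundle of $Z$ is orientable, its
real Euler class vanishes, and $H$ is exact on
$S\setminus Z$.}\footnote{When $f$ has a nondegenerate Hessian in the fiber,
the vanishing of the Euler class can also be read off from the residue
calculus of \cite{CG}. The argument above allows $f$ to vanish to any order,
including infinite order.}

\subsection{Physical interpretation}

Equation (\ref{decomp}) shows where the flux goes. Each embedded brane $Z_j$
carries a closed 1-form $\alpha_j$, and $[H]$ is the sum of the classes
$[\tau_j\wedge\alpha_j]$. In \cite{MMS} the flux is instead cancelled by a
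source of codimension three. When $[\alpha_j]$ is a multiple of an integral
class, such a source corresponds to a hypersurface in $Z_j$ dual to that
class. One may think of it as spread out along $Z_j$.

There is no conflict with the usual argument for $[H]=0$. On the boundary
$\dot X=\frac12(1+R)(\dot X+X')$. So the endpoint of a smooth string follows a
time dependent vector field tangent to every $N_k$, and it never leaves the
$N_k$ in which it starts. The usual argument applies to each $N_k$
separately, which is the content of (\ref{strata}). Result (B) says that this
is the only obstruction to wrapping $S$ at a given depth.

Smoothness of $R$ has a price. By (\ref{quadratic}), the integral of $F$ over
a small disc transverse to an embedded brane of depth one always diverges.
These backgrounds solve the classical boundary problem, and we make no claim
that they have finite worldvolume energy.

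\section{Examples}

\subsection{A smooth D-brane on $S^3$}

Write the points of $S^3\subset\CC^2$ as
$(\sqrt s\,e^{i\phi},\sqrt{1-s}\,e^{i\rho})$ with $0\le s\le1$. Let
$H=c\,ds\wedge d\phi\wedge d\rho$, a constant multiple of the volume form.
Take
\begin{equation}\label{sphere}
 F=-c\,(1-s)\,d\phi\wedge d\rho-\tfrac12\,d(s^{-1})\wedge d\phi .
\end{equation}
This form is smooth for $s>0$, including at $s=1$, and $dF=H$ there. Near the
circle $s=0$,
\[
 F=c\,s\,d\phi\wedge d\rho-\tfrac12\,d(s^{-1}-2c\rho)\wedge d\phi .
\]
The first term is smooth. The second has the form (\ref{FZ}), with $r^2=s$
and $\alpha=-c\,d\rho$. So $R$ is smooth on all of $S^3$, and the circle is an
embedded brane.

Up to normalization, the first term of (\ref{sphere}) is the background of
\cite{Yin}. On its own, for $c\neq0$, it gives an $R$ that approaches a half
turn about the radial direction as $s\to0$, and this has no limit on the
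circle. The second term repairs the discontinuity.

The choice of circle is immaterial. By (C), every nonempty link in a closed
connected oriented 3-manifold is the embedded brane of a nested background,
for every $H$.

\subsection{Branes that must be nested}\label{products}

Let $S=(S^3)^m$ and $H=\sum_{i=1}^mC_i\,\mathrm{vol}_i$, where
$\mathrm{vol}_i$ is the unit volume form of the $i$-th factor. Here $b$ is the
dimension over $\QQ$ of the span of the $C_i$. The classes $h_1,\ldots,h_b$ of
(\ref{components}) are linearly independent. The rational cohomology of $S$
is the exterior algebra on $H^3(S;\QQ)$, so their product is nonzero. By
(\ref{cup}) and (\ref{main}), the least depth is exactly $b$.

On $(S^3)^3$, for instance, the fluxes $(1,2,3)$ can be absorbed by a single
7-dimensional embedded brane. The fluxes $(1,\sqrt2,\sqrt3)$ require nested
branes of dimensions $7$, $5$ and $3$. Taking the $C_i$ rationally
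independent, and multiplying $S$ by a circle or a 2-torus, attains the bound
$\lfloor n/3\rfloor$ in every dimension.

The depth is not determined by $b$ in general. Let $S=S^1\times Y$ and
$H=dt\wedge\Omega$, with $\Omega$ a closed 2-form on $Y$. Two arcs covering the
circle show that $\cat(H)\le1$, however many independent periods $\Omega$ has.

\subsection{Surfaces in a 4-manifold}

Let $S$ be a closed oriented 4-manifold, so that depth one always suffices.
By (C) and Poincar\'e duality, a closed surface $Z\subset S$ is the embedded
brane of a nested background of depth one exactly when
\begin{itemize}
\item each component of $Z$ is orientable and has zero self-intersection, and
\item the dual of $[H]$ lies in the image of $H_1(Z;\RR)\to H_1(S;\RR)$.
\end{itemize}
In particular, no smooth complex curve in $\CC P^2$ can be the embedded brane
of such a background, although $H$ is always exact there.

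\end{document}
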